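\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sres}{\mathcal{S}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The quaternionic left spectrum]{Maximal size and limit law \\ of the quaternionic left spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many left eigenvalues an $n\times n$ quaternionic matrix has, in the worst case up to constant factors and in the typical case asymptotically. The largest cardinality of a finite left spectrum is of order $n^4$. A Gaussian matrix has $(\frac{2}{35}+o(1))n^2$ left eigenvalues with probability tending to one, and they fill the unit ball of the quaternions with density proportional to $(1-|q|^2)^{3/2}$. This is the counterpart of the circular law for the left spectrum. The proof rests on an exact formula for the mean density of the left eigenvalues and on a uniform estimate of their pair correlation.
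\end{abstract}

\maketitle

\section{Introduction}

The quaternionic formulation of quantum mechanics \cite{BN,Adl} requires a spectral theory for right linear operators $A$ over the skew field $\HH$. Since scalars do not commute, the complex notion of spectrum splits into two different notions (cf.\ \cite{CGSS}).

The first is the $\Sres$-spectrum, the set of quaternions $q$ such that $A^2-2\re(q)A+|q|^2\Id$ is not invertible. It supports a functional calculus and a spectral theorem (see \cite{CGK}, and \cite{CMS,MS} for recent developments). R.\ Ghiloni and V.\ Recupero \cite{GR} found a resolvent equation for the associated $\Sres$-resolvent operator, expanded this operator in series on Cassini balls, and deduced information on the geometry of its singular set. In finite dimension this set is well understood. The $\Sres$-spectrum of an $n\times n$ matrix consists of at most $n$ conjugacy classes of quaternions, and for Gaussian matrices these classes obey the circular law \cite{Gin,BC}.

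The second notion is the singular set of the ordinary resolvent $(q\Id-A)^{-1}$, called the left spectrum. For a matrix it is
\[
\sigma_L(A)=\{q\in\HH: Ax=qx\ \text{ for some }x\in\HH^n,\ x\neq0\}.
\]
Here even the size of the set has remained unknown. R.M.W.\ Wood \cite{Woo} proved by a homotopy argument that $\sigma_L(A)$ is never empty. The question of how many left eigenvalues a matrix has appears in F.\ Zhang's survey \cite[Section 5]{Zha}. L.\ Huang and W.\ So \cite{HS} showed that a $2\times2$ matrix has one, two or infinitely many, and matrices of order two and three were studied through degree theory in \cite{MP}. Numerical examples with more than $n$ isolated left eigenvalues are reported in \cite{Seb}. As far as we know, neither the maximal nor the typical order of growth has been determined.

The purpose of this paper is to determine both. If $\ell(n)$ denotes the largest cardinality of a finite left spectrum of an $n\times n$ matrix, we prove that
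\begin{equation}\label{intro1}
\lfloor n/16\rfloor^4\le\ell(n)\le(2n-1)^4 .
\end{equation}
Our principal result shows that having far more than $n$ left eigenvalues is the rule. If $A_n$ has independent Gaussian entries of variance $1/n$, then
\begin{equation}\label{intro2}
\frac1{n^2}\sum_{q\in\sigma_L(A_n)}\delta_q\ \longrightarrow\ \frac1{2\pi^2}\,(1-|q|^2)_+^{3/2}\de q
\end{equation}
weakly in probability. The limit has total mass $2/35$. We do not obtain the exact value of $\ell(n)$, and we do not treat non-Gaussian entries.

The lower bound in \eqref{intro1} comes from the familiar linearization of a rational function as a Schur complement. For \eqref{intro2}, we count left eigenvalues as zeros of a section of a vector bundle. Such integral geometry was used by Edelman, Kostlan and Shub \cite{EKS} to count real eigenvalues of real matrices, and related ideas appear in the study of level crossings in \cite{WA}. We apply the Kac--Rice formula twice, first to the kernel of $A-q\Id$ and then to the kernel of its adjoint. The moments of determinants which result are handled by a known duality with matrix integrals of fixed size \cite{NK,LZ}. A similar combination of tools was used by Fyodorov \cite{Fyo} for eigenvector overlaps.

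Section \ref{S:prel} contains the definitions and the precise statements. We prove \eqref{intro1} in Section \ref{S:max}, and \eqref{intro2} with its consequences in Section \ref{S:law}. The computations of Gaussian moments are collected in Appendix \ref{S:app}.

\section{Preliminaries and main results}\label{S:prel}

We write $(\iota_0,\iota_1,\iota_2,\iota_3):=(1,i,j,k)$. We identify $\HH$ with $\RR^4$, with Lebesgue measure $\mathrm{d}q$, and $\CC$ with $\RR+\RR i$.

\begin{Def}
We regard $\HH^n$ as a two-sided $\quat$-module with the componentwise operations and the inner product $x^*y=\sum_s\bar x_sy_s$. Dimensions and orthogonal complements refer to right submodules. The right linear operator $x\mapsto qx$ is denoted simply by $q$. The \emph{left spectrum} $\sigma_L(A)$ of a matrix $A\in M_n(\HH)$, or of a bounded right linear operator $A$ on $\ell^2(\HH)$, is the set of $q\in\HH$ such that $A-q$ is not invertible. If $A-q$ is not injective, then $q$ is a \emph{left eigenvalue}.
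\end{Def}

Clearly $|q|\le\|A\|$ for every $q\in\sigma_L(A)$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$.

\begin{Def}
If $M$ is a right linear map between quaternionic inner product spaces of the same finite dimension, then $\D(M)$ denotes the product of its singular values. If $M$ is a matrix, then $\chi(M)$ is the complex matrix obtained by replacing each entry $z+z'j$, where $z,z'\in\CC$, with $\left(\begin{smallmatrix}z&z'\\-\bar z'&\bar z\end{smallmatrix}\right)$.
\end{Def}

We have $\det\chi(M)=\D(M)^2$, and the determinant of $M$ as a real linear map has modulus $\D(M)^4$ (cf.\ \cite{Zha}). In particular, $\D$ obeys the usual rules for products and Schur complements.

\begin{Def}
A \emph{standard Gaussian quaternion} is a standard Gaussian vector of $\RR^4$. We denote by $A_n$ the random $n\times n$ matrix whose entries are independent standard Gaussian quaternions divided by $2\sqrt n$. Each entry of $A_n$ has density $c_ne^{-2n|q|^2}$, where $c_n:=(2n/\pi)^2$.
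\end{Def}

Here are our main results.

\begin{Thm}[Maximal size of the left spectrum]\label{T:max}
For every $n\ge1$, we have:
\begin{itemize}
\item[(i)] Every $A\in M_n(\HH)$ has at most $(2n-1)^4$ isolated left eigenvalues.
\item[(ii)] Almost every $A\in M_n(\HH)$ has a finite left spectrum.
\item[(iii)] There is a non-empty open subset of $M_n(\HH)$ whose elements have at least $\lfloor n/16\rfloor^4$ left eigenvalues.
\end{itemize}
In particular, \eqref{intro1} holds.
\end{Thm}

\begin{Thm}[Limit law of the left spectrum]\label{T:law}
For every bounded continuous function $\phi:\HH\to\RR$,
\[
\lim_{n\to\infty}\EE\,\bigg|\frac1{n^2}\sum_{q\in\sigma_L(A_n)}\phi(q)-\frac1{2\pi^2}\int_{|q|<1}\phi(q)\,(1-|q|^2)^{3/2}\de q\bigg|=0 .
\]
\end{Thm}

We record three consequences.

\begin{Cor}\label{C:count}
The cardinality of $\sigma_L(A_n)$, divided by $n^2$, tends to $2/35$ in $L^1$, hence in probability.
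\end{Cor}

\begin{Cor}\label{C:ball}
The Hausdorff distance between $\sigma_L(A_n)$ and the closed unit ball of $\HH$ tends to $0$ in probability.
\end{Cor}

\begin{Cor}\label{C:trace}
There is a trace class operator $B$ on $\ell^2(\HH)$ such that $\sigma_L(B)\smallsetminus\{0\}$ consists of isolated left eigenvalues and $\sum_{q\in\sigma_L(B)}|q|^r=\infty$ whenever $0<r<4$.
\end{Cor}

Thus the summability of the eigenvalues of a trace class operator fails for the left spectrum, even when the nonzero left eigenvalues are all isolated.

\section{Proof of Theorem \ref{T:max}}\label{S:max}

We use the Kac--Rice formula in the following form. It is the combination of Sard's theorem with the coarea formula for the two projections of the manifold $\{(A,z):s_A(z)=0\}$; see \cite[Section 13.2]{BCSS} and \cite[Chapter 6]{AW}.

\begin{Prop}\label{P:KR}
Let $\mathcal M$ be a Riemannian manifold carrying a Euclidean vector bundle of rank $\dim\mathcal M$. Let $A\mapsto s_A$ be an affine map from a finite dimensional real vector space to the smooth sections of the bundle, such that $A\mapsto s_A(z)$ is surjective for every $z\in\mathcal M$. Then, for almost every $A$, the differential $\nabla s_A(z)$ is invertible at every zero $z$ of $s_A$. Moreover, if $A$ is a nondegenerate Gaussian vector and $\pi_z$ is the density of $s_A(z)$ at $0$, then for every Borel function $\phi\ge0$
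\[
\EE\sum_{s_A(z)=0}\phi(A,z)=\int_{\mathcal M}\pi_z\,\EE\big[\phi(A,z)\,|\det\nabla s_A(z)|\ \big|\ s_A(z)=0\big]\de z .
\]
\end{Prop}

For a right submodule $Y$ of $\HH^n$, let $S(Y)$ be its unit sphere and let $\PP(Y)=S(Y)/S^3$ be the space of its right lines, with the quotient metric. If $\dim Y=m$, then $\PP(Y)$ has volume
\[
v_m:=\frac{\pi^{2m-2}}{(2m-1)!}\,.
\]
For $l,x\in S(\HH^n)$, we denote by $J(l,x)$ the modulus of the determinant of the real linear map $\HH\to\HH:h\mapsto l^*hx$. For $A\in M_n(\HH)$, we consider the section
\begin{equation}\label{section}
s_A([x],q):=(A-q)|_{x\HH}
\end{equation}
of the bundle over $\PP(\HH^n)\times\HH$ whose fibre consists of the right linear maps $x\HH\to\HH^n$.

\begin{Lem}\label{L:simple}
For almost every $A$, the set $\sigma_L(A)$ is finite and the following holds for each $q\in\sigma_L(A)$. The kernels of $M:=A-q$ and $M^*$ are spanned by unit vectors $x$ and $l$, and
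\begin{equation}\label{jac}
|\det\nabla s_A([x],q)|=\D(M')^4J(l,x),
\end{equation}
where $M':x^\perp\to l^\perp$ is the restriction of $M$.
\end{Lem}

\begin{proof}
Proposition \ref{P:KR} applies to \eqref{section}. At a zero, the differential is
\[
x^\perp\times\HH\to\HH^n:(y,h)\mapsto My-hx .
\]
If it is invertible, then $M$ is injective on $x^\perp$, so both kernels are lines. The differential is block triangular with respect to $\HH^n=l^\perp\oplus l\HH$, which gives \eqref{jac}. The zero set of $s_A$ is compact, hence it is finite when all zeros are nondegenerate.
\end{proof}

\begin{Lem}\label{L:many}
If $m\ge1$ and $n\ge16m$, then all matrices in a non-empty open subset of $M_n(\HH)$ have at least $m^4$ left eigenvalues.
\end{Lem}

\begin{proof}
The real function $f(t):=1+\sum_{s=1}^m(s-t)^{-1}$ has $m$ simple zeros, all positive. For $p=\sum_\mu p_\mu\iota_\mu$, set $F(p):=\sum_\mu\iota_\mu f(p_\mu)$. Then $F(0)\ne0$, and $F$ has $m^4$ zeros, each with invertible differential.

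Let $M(p)$ be the following matrix of order $4m+1$. Its upper left block is diagonal with entries $s-p_\mu$, indexed by the pairs $(s,\mu)$. At the position $(s,\mu)$, its last column has the entry $1$ and its last row has the entry $-\iota_\mu$. Its last diagonal entry is $\sum_\mu\iota_\mu$. The Schur complement of the diagonal block is $F(p)$, so $M(0)$ is invertible. Since
\[
p_\mu=\frac14\sum_{\nu=0}^3\iota_\nu\bar\iota_\mu\,p\,\bar\iota_\nu ,
\]
we can write $M(p)=M(0)(\Id-UpV)$, where $U$ and $V$ are constant matrices with $16m$ columns and $16m$ rows, respectively. Adding zero columns and rows, we can assume that $VU\in M_n(\HH)$.

Let $A=VU+E$ with $E$ small, and let $p$ be close to a zero of $F$. Then $p^{-1}-A=p^{-1}(\Id-pE-pVU)$ is singular if and only if
\[
M_E(p):=M(0)\big(\Id-U(\Id-pE)^{-1}pV\big)
\]
is singular. The upper left block of $M_E(p)$ is invertible. Its Schur complement $F_E(p)\in\HH$ is smooth in $(E,p)$, and $F_0=F$. By the implicit function theorem, $F_E$ has a zero near each zero of $F$. The inverses of these points are $m^4$ distinct left eigenvalues of $A$.
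\end{proof}

\begin{proof}[Proof of Theorem \ref{T:max}]
Points (ii) and (iii) follow from Lemmas \ref{L:simple} and \ref{L:many}. To prove (i), observe that $\sigma_L(A)$ is the zero set of the nonnegative real polynomial $P(q):=\det\chi(A-q)$, which has degree $2n$. Given $N$ isolated zeros, surround them by disjoint closed balls on whose boundaries $P>0$. Let $h\in\RR^4$ be a sufficiently small regular value of $\nabla P$. Then $P-\langle h,\cdot\rangle$ has a local minimum inside each ball. Hence the system $\nabla P=h$, made of four equations of degree at most $2n-1$, has at least $N$ nondegenerate solutions. B\'ezout's theorem gives $N\le(2n-1)^4$.
\end{proof}

\section{Proof of Theorem \ref{T:law} and its corollaries}\label{S:law}

\emph{In this section $A=A_n$ and $n$ is sufficiently large. The positive constants $c,C$ and the threshold for $n$ depend only on the parameters called $\theta,\theta',\theta''$ below.}

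\begin{Lem}\label{L:sphere}
Let $Y\subset\HH^n$ have codimension at most $2$, and let $y$ be uniform on $S(Y)$.
\begin{itemize}
\item[(i)] If $0<\theta<1$ and $P$ is the orthogonal projection onto a submodule of dimension at most $12$ containing $Y^\perp$, then $\EE\big[(1-\|Py\|^2)^{-2}e^{2n\theta\|Py\|^2}\big]\le C$.
\item[(ii)] As $n\to\infty$, $y^*\iota_\mu y\to0$ in probability for $\mu=1,2,3$. If $z_1,\dots,z_m$, with $m$ fixed, are vectors whose projections onto $Y$ are asymptotically orthonormal, then the variables $2\sqrt n\,y^*z_s$ converge jointly in law to independent standard Gaussian quaternions.
\end{itemize}
\end{Lem}

\begin{proof}
Let $m$ be the dimension of $PY$. If $m=0$, then (i) is trivial. Otherwise $\|Py\|^2$ has a beta density bounded by $Cn^{2m}t^{2m-1}(1-t)^{2n-25}$, and (i) follows from $1-t\le e^{-t}$. For (ii), represent $y$ as the normalized projection onto $Y$ of a standard Gaussian vector $g\in\HH^n$. Then use the law of large numbers for $\|g\|^2$ and for the centered sums $g^*\iota_\mu g$.
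\end{proof}

Let $(\lambda_1,\dots,\lambda_4)$ be a random vector in $(0,\infty)^4$ with density proportional to
\begin{equation}\label{lambda}
\prod_{a<a'}|\lambda_a-\lambda_{a'}|\ \prod_a\lambda_a^{n-1}e^{-n\lambda_a}.
\end{equation}
For $\xi\ge0$, $0\le T\le1$ and $q\in\HH$, we set
\begin{gather}
\Psi_n(\xi,T):=\EE\prod_{a=1}^4\Big(1-\frac{\xi(1-T)}{\lambda_a}\Big)\mathbf 1_{\{\lambda_a>\xi\}}\in[0,1],\label{Psi}\\
I_n(q):=\frac{(2n-1)!\,(2n+1)!}{6\,(2n)^{4n-4}}\,e^{4n|q|^2}.\label{In}
\end{gather}
A direct computation gives
\begin{equation}\label{kappa}
\kappa_n:=v_n^2\,c_n^{2n-1}e^{-4n|q|^2}I_n(q)=\frac{(2n)^3(2n+1)}{6\pi^2}\,.
\end{equation}

\begin{Prop}[Mean density]\label{P:rho1}
We have $\EE\sum_{q\in\sigma_L(A)}\phi(q)=\int\phi\rho_n\de q$ for every Borel function $\phi\ge0$, where
\begin{equation}\label{rho1}
\rho_n(q)=\kappa_n\,\EE\big[e^{2n|q|^2T}\,\Psi_n(|q|^2,T)\,J(l,x)\big].
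\end{equation}
Here $l,x$ are independent and uniform on $S(\HH^n)$, and $T:=|l^*x|^2$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{P:KR} to \eqref{section}. The density of $Ax$ at $qx$ is $c_n^ne^{-2n|q|^2}$, and the Jacobian is \eqref{jac}.

Conditionally on $Ax=qx$, the restriction $A|_{x^\perp}$ keeps its law. We apply Proposition \ref{P:KR} again, now to the section $[l]\mapsto l^*(A-q)|_{x^\perp}$ over $\PP(\HH^n)$. Its zero set is $\PP(\ker M^*)$, which is non-empty and almost surely discrete, hence a single point. Its Jacobian is $\D(M')^4$, and its density at $0$ is $c_n^{n-1}e^{-2n(|q|^2-|l^*qx|^2)}$. Therefore
\[
\rho_n(q)=v_n^2c_n^{2n-1}e^{-4n|q|^2}\,\EE_{l,x}\Big[e^{2n|l^*qx|^2}J(l,x)\,\EE\big[\D(M')^8\ \big|\ Mx=0,\ l^*M=0\big]\Big].
\]
Under this conditioning, $M'$ is a Gaussian matrix of order $n-1$ minus the compression of $q$ to a map $x^\perp\to l^\perp$. Since $q$ is a multiple of a unitary operator, this compression has the singular values $|q|$, repeated $n-2$ times, and $|l^*qx|$.

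Write $q=|q|a$ with $|a|=1$ and replace $l$ with $al$. This preserves $J(l,x)$ and turns $|l^*qx|^2$ into $|q|^2T$. By Corollary \ref{C:moment}, the inner expectation is then $I_n(q)\Psi_n(|q|^2,T)$.
\end{proof}

\begin{Prop}\label{P:limit1}
Set $H(\xi):=\xi-1-\log\xi$ and $\rho(q):=(2\pi^2)^{-1}(1-|q|^2)_+^{3/2}$. Then
\begin{equation}\label{bounds}
\rho_n(q)\le Cn^2\quad\text{if }|q|\le1,\qquad \rho_n(q)\le Cn^2e^{3|q|^2-nH(|q|^2)}\quad\text{if }|q|\ge1,
\end{equation}
and $\rho_n/n^2\to\rho$ in $L^1(\HH)$.
\end{Prop}

\begin{proof}
Put $\xi:=|q|^2$ and $\zeta:=\xi(1-T)$. Consider four independent variables, each the mean of $n$ standard exponential variables. With respect to their joint law, \eqref{lambda} has density proportional to $\prod_{a<a'}\sqrt n\,|\lambda_a-\lambda_{a'}|$. This product is bounded in every $L^r$ with $r<\infty$, and its mean has a positive limit by the central limit theorem. It follows that $\lambda_a\to1$ in probability under \eqref{lambda}.

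For $\xi\ge1$, each of the independent variables exceeds $\xi$ with probability at most $e^{-nH(\xi)}$. H\"older's inequality, with exponent $4/3$ on the product of the indicators in \eqref{Psi}, gives
\begin{equation}\label{Psibound}
\Psi_n(\xi,T)\le C\big(|1-\zeta|+n^{-1/2}\big)^4e^{-3nH(\max\{\xi,1\})}.
\end{equation}

Write $l=x(x^*l)+\sqrt{1-T}\,y$. Conditionally on $T$, the vector $x$ is uniform and $y$ is uniform on $S(x^\perp)$. For $\mu\neq0$, the Gaussian representation used in Lemma \ref{L:sphere} shows that $x^*\iota_\mu x$ and $y^*\iota_\mu x$ have $L^4$ norms at most $Cn^{-1/2}$. By Hadamard's inequality, $\EE[J\,|\,T]\le CT^{1/2}n^{-3/2}$. The density of $T$ is at most $4n^2T(1-T)^{2n-3}$. Hence
\begin{equation}\label{Tint}
\rho_n(q)\le Cn^{9/2}\int_0^1T^{3/2}(1-T)^{2n-3}e^{2n\xi T}\,\Psi_n(\xi,T)\de T .
\end{equation}

Suppose that $\xi\le1$, and set $\varepsilon:=1-\xi+n^{-1/2}$. Then
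\[
(1-T)^{2n-3}e^{2n\xi T}\le Ce^{-2n(1-\xi)T-nT^2}\le Ce^{-n\varepsilon T},\qquad\Psi_n\le C(\varepsilon+T)^4 .
\]
Since $n\varepsilon^2\ge1$, \eqref{Tint} gives $\rho_n(q)\le Cn^2\varepsilon^{3/2}\le Cn^2$.

Suppose that $\xi\ge1$. Then
\[
(1-T)^{2n-3}e^{2n\xi T}=e^{3\xi T+(2n-3)(H(\xi)-H(\zeta))}\le e^{3\xi+2nH(\xi)-nH(\zeta)} .
\]
Since $\int_0^\infty(|1-\zeta|+n^{-1/2})^4e^{-nH(\zeta)}\de\zeta\le Cn^{-5/2}$, the second bound in \eqref{bounds} follows from \eqref{Psibound} and \eqref{Tint}.

By dominated convergence, it remains to find the limit for fixed $\xi<1$. By Lemma \ref{L:sphere}(ii), the map $h\mapsto2\sqrt n\,l^*hx$ converges in law to a real $4\times4$ matrix $\Gamma$ with independent standard Gaussian entries. Moreover, $\Psi_n(\xi,T)\to(1-\xi)^4$ in probability. The variables $n^2Je^{2n\xi T}$ are uniformly integrable, by Lemma \ref{L:sphere}(i) applied to $l$, to the span of the vectors $\iota_\mu x$, and to some $\theta>\xi$. Now $\EE|\det\Gamma|=3$, this being the product of the means of the chi distributions with $1,2,3,4$ degrees of freedom. Rescaling one column of $\Gamma$, we find
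\begin{equation}\label{Gamma}
\EE\big[e^{|\Gamma q|^2/2}\,|\det\Gamma|\big]=3\,(1-|q|^2)^{-5/2}\qquad\text{for }|q|<1 .
\end{equation}
Thus $\rho_n(q)\sim3\kappa_n(4n)^{-2}(1-\xi)^{3/2}\sim n^2\rho(q)$.
\end{proof}

We turn to pairs of left eigenvalues. Distinct left eigenvalues have distinct eigenlines. Hence Proposition \ref{P:KR}, applied to two copies of \eqref{section} on the set where $q_1\ne q_2$ and $[x_1]\ne[x_2]$, gives a density $\rho_n^{(2)}(q_1,q_2)$ for the mean number of ordered pairs of distinct left eigenvalues. For unit quaternions $a,a'$, the isometries $(A,x,q)\mapsto(aAa',\bar a'x,aqa')$ show that this density is invariant under $SO(4)$. We may therefore assume that
\begin{equation}\label{position}
q_m=r_m+p\quad(m=1,2),\qquad r_m\in\RR,\quad p\in\RR i,\qquad d:=r_2-r_1>0 .
\end{equation}

Given $\tau,\tau'\in\HH$, set $b:=(d^2+|\tau|^2)^{1/2}$ and $b':=(d^2+|\tau'|^2)^{1/2}$, and choose random vectors successively as follows.
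\begin{itemize}
\item Take $x_1$ uniform on $S(\HH^n)$ and $u$ uniform on $S(x_1^\perp)$. Set $x_2:=(du+x_1\tau)/b$.
\item Take $l_1$ uniform on $S(x_2^\perp)$. Set $\gamma:=x_1^*l_1$, and let $w_0$ be the shortest vector of $l_1^\perp$ such that $x_1^*w_0=-\gamma\tau'/d$. It lies in the span of $x_1$ and $l_1$.
\item If $\|w_0\|<1$, take $y$ uniform on $S(\{x_1,l_1\}^\perp)$. Set $w:=w_0+(1-\|w_0\|^2)^{1/2}y$ and $l_2:=(dw+l_1\tau')/b'$.
\end{itemize}
Then $l_1\perp x_2$ and $l_2\perp x_1$, and the matrices $X:=(x_1,u)$ and $L:=(l_1,w)$ have orthonormal columns. Put $M_m:=A-q_m$. The conditions $M_mx_m=0$ and $l_m^*M_m=0$, for $m=1,2$, read
\begin{equation}\label{constraints}
AX=(q_1x_1,\ q_2u+x_1\tau),\qquad A^*L=(\bar q_1l_1,\ \bar q_2w+l_1\tau').
\end{equation}
Let $X_\perp$ be a matrix whose columns complete those of $X$ to an orthonormal basis. Under \eqref{constraints}, the quantity
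\[
W:=\|AX\|_2^2+\|L^*AX_\perp\|_2^2
\]
does not depend on $A$. Finally, let $M_m':x_m^\perp\to l_m^\perp$ be the restriction of $M_m$, and set
\begin{gather*}
\mathcal E:=\EE\big[\D(M_1')^8\D(M_2')^8\ \big|\ \eqref{constraints}\big],\qquad J_m:=J(l_m,x_m),\\
\omega:=(1-|\gamma|^2)^{-2}(1-\|w_0\|^2)_+^{2n-5}.
\end{gather*}

\begin{Lem}\label{L:rho2}
With $K_n:=c_n^{4n-4}v_nv_{n-1}^2v_{n-2}$, we have
\begin{equation}\label{rho2}
\rho_n^{(2)}(q_1,q_2)=K_n\iint_{\HH^2}\EE\big[\omega\,e^{-2nW}J_1J_2\,\mathcal E\big]\,\frac{\mathrm{d}\tau\de\tau'}{d^4\,b^8\,b'^4}\,.
\end{equation}
\end{Lem}

\begin{proof}
We integrate over spheres instead of projective spaces, dividing by the volume of $S^3$ each time. In the coordinates $(\tau,u)$, the surface measure in $x_2$ is $(d/b)^{4n}d^{-4}\de\tau\de u$. The density of $(Ax_1,Ax_2)$ at $(q_1x_1,q_2x_2)$ is
\[
c_n^{2n}(b/d)^{4n}e^{-2n\|AX\|_2^2},
\]
and by \eqref{jac} the Jacobian is $\prod_m\D(M_m')^4J_m$.

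Condition on these values of $Ax_1$ and $Ax_2$. Since $M_1x_2=dx_2$ and $M_2x_1=-dx_1$, the pairs of lines in $\ker M_1^*$ and $\ker M_2^*$ are the zeros of the section
\[
([l_1],[l_2])\mapsto(l_1^*M_1X_\perp,\ l_2^*M_2X_\perp)
\]
over the subset of $\PP(x_2^\perp)\times\PP(x_1^\perp)$ where $[l_1]\ne[l_2]$. As before, there is almost surely exactly one zero, and we apply Proposition \ref{P:KR}. Write $l_2=(dw+l_1\tau')/b'$ with $w\in S(l_1^\perp)$. The density of the section at $0$ is
\[
c_n^{2n-4}(b'/d)^{4n-8}e^{-2n\|L^*AX_\perp\|_2^2}.
\]
Its Jacobian is $\D(M_1'')^4\D(M_2'')^4$. Here $M_1''$ is the compression of $M_1$ to a map $\{x_1,x_2\}^\perp\to\{l_1,x_2\}^\perp$, and $M_2''$ is defined symmetrically. From $M_1u=bx_2$, we get $\D(M_1')=b\D(M_1'')$. Since $b=d(1-|x_1^*x_2|^2)^{-1/2}$ is symmetric in $x_1$ and $x_2$, we also have $\D(M_2')=b\D(M_2'')$.

It remains to express the surface measure in $l_2\in S(x_1^\perp)$. On the whole sphere, the measure is $(d/b')^{4n}d^{-4}\de\tau'\de w$, and
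\[
x_1^*l_2=(d/b')\,(x_1^*w+\gamma\tau'/d).
\]
By the coarea formula, restricting to $x_1^*l_2=0$ produces the factor $(b'/d)^4$ and replaces $\mathrm{d}w$ with its fibre measure over $x_1^*w=-\gamma\tau'/d$. The projection of $x_1$ onto $l_1^\perp$ has norm $(1-|\gamma|^2)^{1/2}$, so this fibre measure is $\omega\de y$. Multiplying all these factors, we obtain \eqref{rho2}.
\end{proof}

Let $P_1$, $P_2$, $P_3$ be the orthogonal projections onto the two-sided submodules generated by $\{x_1\}$, $\{x_1,u\}$, $\{x_1,u,l_1\}$. They have rank at most $12$ and commute with left multiplications. Set
\[
\eta^2:=\|P_1u\|^2+\|P_2l_1\|^2+\|P_3w\|^2,\qquad W_0:=2|q_1|^2+2|q_2|^2 .
\]
Note that $\|L^*hX\|_2\le|h|\,\eta$ for every $h\in\HH$.

\begin{Lem}\label{L:energy}
Assume that $|q_1|^2,|q_2|^2\le\theta<\theta'<\theta''<1$. Then
\begin{gather}
W-W_0\ge c\,(|\tau|^2+|\tau'|^2)-\theta'\eta^2,\label{coercive}\\
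\EE\big[\omega\,e^{2n\theta''\eta^2}\big]\le C\qquad\text{for all }\tau,\tau'.\label{expmoment}
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{constraints}, we have $\|Ax_1\|^2=|q_1|^2$ and
\begin{align*}
\|Au\|^2&=|q_2|^2(1-\|P_1u\|^2)+\|q_2P_1u+x_1\tau\|^2,\\
\|l_1^*AX_\perp\|^2&\ge\|(\Id-P_2)A^*l_1\|^2=|q_1|^2(1-\|P_2l_1\|^2),\\
\|w^*AX_\perp\|^2&\ge\|(\Id-P_3)A^*w\|^2=|q_2|^2(1-\|P_3w\|^2).
\end{align*}
Hence $W-W_0\ge-\theta\eta^2$ and $W-W_0\ge\frac12|\tau|^2-2\eta^2$. Moreover,
\begin{equation}\label{Wexact}
W-W_0=|\tau|^2+2\re(u^*\bar p\,x_1\tau)+|\tau'|^2+2\re(w^*p\,l_1\tau')-\|L^*AX\|_2^2 ,
\end{equation}
and $\|L^*AX\|_2\le2\eta+|\tau|$. Therefore $W-W_0\ge\frac12|\tau'|^2-C(\eta^2+|\tau|^2)$. A convex combination of these three inequalities, with a small weight on the second and a much smaller weight on the third, gives \eqref{coercive}.

For \eqref{expmoment}, observe that $\|P_3w\|^2\le\|w_0\|^2+\|P_3y\|^2$, that $|\gamma|\le\|P_2l_1\|$, and that $(1-\|w_0\|^2)_+^{2n-5}e^{2n\theta''\|w_0\|^2}\le1$. Then apply Lemma \ref{L:sphere}(i) successively to $y$, $l_1$ and $u$.
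\end{proof}

\begin{Prop}[Pair correlation]\label{P:limit2}
Let $q_1\ne q_2$ and $|q_1|^2,|q_2|^2\le\theta<1$. Then
\[
n^{-4}\rho^{(2)}_n(q_1,q_2)\le\frac{C}{|q_1-q_2|^{3}}\qquad\text{and}\qquad\limsup_{n\to\infty}n^{-4}\rho_n^{(2)}(q_1,q_2)\le\rho(q_1)\rho(q_2).
\]
\end{Prop}

\begin{proof}
Assume \eqref{position}, and substitute $(\tau,\tau')=(t,t')/(2\sqrt n)$ in \eqref{rho2}. We have $\mathrm{d}\tau=c_n^{-1}(2\pi)^{-2}\de t$ and $K_n\sim c_n^{4n}v_n^4$. By \eqref{kappa}, uniformly in $q_1,q_2$,
\begin{equation}\label{rho2scaled}
\rho_n^{(2)}\sim\kappa_n^2\iint_{\HH^2}\EE\Big[\omega\,e^{-2n(W-W_0)}\,\frac{J_1J_2\,\mathcal E}{d^4b^8b'^4\,I_n(q_1)I_n(q_2)}\Big]\frac{\mathrm{d}t\de t'}{(2\pi)^4}\,.
\end{equation}

\emph{Step 1: a formula for $\mathcal E$.} Let $u_m$ be a unit vector in the range of $X$ orthogonal to $x_m$, and let $w_m$ be a unit vector in the range of $L$ orthogonal to $l_m$. The quantities
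\[
f_m:=M_mu_m,\qquad f_m':=M_m^*w_m,\qquad z_m:=w_m^*M_mu_m
\]
are determined by \eqref{constraints}. The vector $f_m$ lies in the range of $X$ and has norm $b$, while $f_m'$ lies in the range of $L$ and has norm $b'$. Thus $|z_m|\le\eta\min\{b,b'\}$.

The conditioning \eqref{constraints} does not affect the compression of $A$ between the orthogonal complements of these two ranges. Hence, if $G$ is an independent copy of $A_n$,
\begin{equation}\label{bordered}
\mathcal E=\EE_G\prod_{m=1}^2\D\begin{pmatrix}G-q_m&L&f_m\\X^*&0&0\\f_m'^*&0&z_m\end{pmatrix}^{8}.
\end{equation}
Indeed, eliminating the borders $L$ and $X^*$ leaves exactly the matrix of $M'_m$. The real components of $x_1,u,l_1,w$ span a subspace of $\RR^n$ of dimension at most $16$. Real orthogonal matrices commute with $q_m$ and preserve the law of $G$. So, in evaluating \eqref{bordered}, we can suppose that the borders are supported in the first $16$ coordinates, as required in Proposition \ref{P:laplace}.

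\emph{Step 2: the uniform bound.} For $m=1$, divide the last column in \eqref{bordered} by $b$ and the last row by $b'+\eta$. For $m=2$, divide them by $b+\eta$ and $b'$. All entries of the borders and of the corner then have modulus at most $1$. With $\varepsilon:=d+n^{-1/2}$, Proposition \ref{P:laplace}(i) gives
\[
\mathcal E\le Cb^8b'^8(b+\eta)^8(b'+\eta)^8\,\varepsilon^{-16}I_n(q_1)I_n(q_2).
\]
The projection of $x_1$ onto $x_2^\perp$ has norm $d/b$, so $|\gamma|\le\eta d/b$. Hadamard's inequality yields $J_1J_2\le\eta^8d/b$.

Set $R:=1+|t|+|t'|+\sqrt n\,\eta$. Then $b+\eta\le\varepsilon R$ and $b'+\eta\le\varepsilon R$. From $b\ge\max\{d,|\tau|\}$, we also get $1/b\le C\varepsilon^{-1}(1+|t|^{-1})$. By \eqref{coercive}, the quantity in square brackets in \eqref{rho2scaled} is at most
\begin{equation}\label{majorant}
Cn^{-4}(\varepsilon/d)^3\,(1+|t|^{-1})\,R^{28}\,e^{-c(|t|^2+|t'|^2)}\,\omega\,e^{2n\theta'\eta^2}.
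\end{equation}
Since $|t|^{-1}$ is locally integrable in $\HH$, \eqref{expmoment} gives $\rho_n^{(2)}\le Cn^4(\varepsilon/d)^3$. This proves the first assertion.

\emph{Step 3: the limit.} Fix $q_1$ and $q_2$. By \eqref{majorant} and \eqref{expmoment}, the region $R>R_0$ gives a contribution to $n^{-4}\rho_n^{(2)}$ which tends to $0$ as $R_0\to\infty$, uniformly in $n$. On the region $R\le R_0$, the integrand multiplied by $n^4$ is bounded. It therefore suffices to study limits in law for fixed $t,t'$.

We have $b,b'\to d$. In probability, $x_2-u$ and $l_2-w$ are $O(n^{-1/2})$, while $w_0$, $l_1^*u$ and $w^*x_1$ are $O(n^{-1})$. In particular, $\omega\to1$. Apply Lemma \ref{L:sphere}(ii) successively to $x_1,u,l_1,y$. The $16$ vectors $\iota_\mu x_1,\iota_\mu u,\iota_\mu l_1,\iota_\mu w$ are asymptotically orthonormal. After multiplication by $2\sqrt n$, the maps $h\mapsto l_1^*hx_1$ and $h\mapsto w^*hu$ converge in law to two copies $\Gamma_1,\Gamma_2$ of $\Gamma$, and
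\[
u^*ix_1,\qquad w^*il_1,\qquad w^*ix_1,\qquad l_1^*iu
\]
converge to standard Gaussian quaternions $g_1,\dots,g_4$. The convergence is joint and the six limits are independent. Thus $(4n)^2J_m\to|\det\Gamma_m|$. By \eqref{Wexact}, $4n(W-W_0)$ converges to
\[
|t|^2\pm2|p|\re(g_1t)+|t'|^2\pm2|p|\re(g_2t')-|p|^2\big(|g_3|^2+|g_4|^2\big)-|\Gamma_1q_1|^2-|\Gamma_2q_2|^2 .
\]

Next, divide the last column and row in \eqref{bordered} by $b$ and $b'$. By the asymptotic orthonormality, $X^*\bar q_mX$ and $L^*\bar q_mL$ tend to $r_m\Id$, and $L^*hX\to0$ for every $h\in\HH$. So the hypotheses of Proposition \ref{P:laplace}(ii) hold in probability, and
\[
\frac{\mathcal E}{d^4b^8b'^4\,I_n(q_1)I_n(q_2)}\le(1-|p|^2)^8\prod_m(1-|q_m|^2)^4+o(1).
\]

The integrations in $t$ and $t'$ produce $e^{|p|^2(|g_1|^2+|g_2|^2)/2}$. Then each of $g_1,\dots,g_4$ contributes the factor $\EE\,e^{|p|^2|g_1|^2/2}=(1-|p|^2)^{-2}$, so the powers of $1-|p|^2$ cancel. Using \eqref{Gamma} for $\Gamma_1$ and $\Gamma_2$, we conclude that
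\[
\limsup_{n\to\infty}n^{-4}\rho_n^{(2)}\le\lim_{n\to\infty}\prod_m\frac{3\kappa_n}{16n^4}(1-|q_m|^2)^{3/2}=\rho(q_1)\rho(q_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:law}]
Set $N_n(\phi):=n^{-2}\sum_{q\in\sigma_L(A)}\phi(q)$. We can assume that $\phi\ge0$. By Proposition \ref{P:limit1}, $\EE N_n(\phi)\to\int\phi\rho$.

Suppose first that $\phi$ has compact support in the open unit ball. We have
\[
\EE N_n(\phi)^2=n^{-4}\int\phi^2\rho_n+n^{-4}\iint\phi(q_1)\phi(q_2)\,\rho_n^{(2)}(q_1,q_2)\de q_1\de q_2 .
\]
The first term tends to $0$. Since $|q|^{-3}$ is locally integrable in $\RR^4$, Proposition \ref{P:limit2} and Fatou's lemma give $\limsup\EE N_n(\phi)^2\le(\int\phi\rho)^2$. Hence $N_n(\phi)\to\int\phi\rho$ in $L^2$.

In general, write $\phi=\phi_1+\phi_2$, where $\phi_1$ is as above, $\phi_2\ge0$, and $\int\phi_2\rho$ is arbitrarily small. Since $\EE N_n(\phi_2)\to\int\phi_2\rho$, the theorem follows.
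\end{proof}

\begin{proof}[Proof of Corollary \ref{C:count}]
Take $\phi=1$ and note that $\int\rho=\frac12\int_0^1\xi(1-\xi)^{3/2}\de\xi=\frac2{35}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ball}]
Let $\varepsilon>0$. By \eqref{bounds}, the mean number of left eigenvalues with $|q|>1+\varepsilon$ tends to $0$. Cover the closed unit ball by finitely many open balls of radius $\varepsilon$ centered in its interior. By Theorem \ref{T:law}, all of them meet $\sigma_L(A_n)$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:trace}]
For $m\ge1$, Theorem \ref{T:max} gives a matrix $B_m$ of order $16\cdot2^m$ whose left spectrum is finite and has at least $16^m$ elements. After multiplication by a positive number, $\|B_m\|\le1/10$. Set $a_m:=2^{-m}m^{-2}$ and $B:=\bigoplus_ma_m(\Id+B_m)$.

The operator $B$ is of trace class because $\sum_m2^ma_m<\infty$. The norms of its blocks tend to $0$, so $\sigma_L(B)\smallsetminus\{0\}$ is the union of their left spectra. These are finite subsets of the disjoint balls $|q-a_m|\le a_m/10$. Finally, $\sum_m16^ma_m^r=\infty$ for $r<4$.
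\end{proof}

\section{Appendix: Gaussian moments of quaternionic determinants}\label{S:app}

In this appendix, $G$ is a square quaternionic matrix whose entries are independent with density $c_ne^{-2n|q|^2}$, and $Z$ is a complex symmetric matrix with density proportional to $e^{-n\|Z\|_2^2}$. The next statement is a form of the duality known from \cite{NK,LZ}. We include a proof because we need it for bordered matrices.

\begin{Prop}\label{P:duality}
Let $G$ have order $m$, let $B_1,\dots,B_K\in M_N(\HH)$ with $N\ge m$, and let $Z$ have order $K$. Set $\Pi:=\Id_m\oplus0\in M_N(\HH)$, $\mathbf B:=\bigoplus_a\chi(B_a)$ and
\[
\mathcal N(Z):=\begin{pmatrix}Z\otimes\chi(\Pi)&\mathbf B\\\mathbf B^*&-\bar Z\otimes\chi(\Pi)\end{pmatrix}.
\]
Then there is a polynomial $f$ in the entries of $Z$ and $\bar Z$ such that
\[
f^2=\pm\det\mathcal N\qquad\text{and}\qquad\EE\prod_{a=1}^K\D\big((G\oplus0)+B_a\big)^2=\EE f(Z).
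\]
\end{Prop}

\begin{proof}
Let $\Omega:=\chi(j\Id_N)$ and $\Omega':=\chi(\Pi)\Omega$. Introduce vectors $\varphi_a,\psi_a$, each made of $2N$ generators of an exterior algebra. Up to a sign, the product of the determinants is the top degree coefficient of $\exp(\Sigma+\sum_a\varphi_a^T\chi(B_a)\psi_a)$, where $\Sigma:=\sum_a\varphi_a^T\chi(G\oplus0)\psi_a$.

The entries of $\chi(G\oplus0)$ satisfy $\EE\,\chi_{\alpha\beta}\chi_{\gamma\delta}=\Omega'_{\alpha\gamma}\Omega'_{\beta\delta}/(2n)$. The matrices $U:=(\varphi_a^T\Omega'\varphi_{a'})$ and $V:=(\psi_a^T\Omega'\psi_{a'})$ are symmetric and have commuting entries. Hence
\[
\EE\,e^{\Sigma}=e^{\frac12\EE\Sigma^2}=e^{-\frac1{4n}\tr UV}=\EE\,e^{\frac12\tr ZU-\frac12\tr\bar ZV}.
\]
The top degree coefficient of the exponential of a quadratic form is its Pfaffian. So we can take
\[
f=\pm\operatorname{Pf}\begin{pmatrix}Z\otimes\Omega'&\mathbf B\\-\mathbf B^T&-\bar Z\otimes\Omega'\end{pmatrix}.
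\]
Multiply the first block column on the right, and the second block row on the left, by $\Id\otimes\Omega^{-1}$. Since $\Omega^{-1}=-\Omega$ and $\Omega^{-1}\chi(B)^T\Omega=\chi(B)^*$, we obtain $\mathcal N(Z)$.
\end{proof}

Recall that every complex symmetric matrix has the form $USU^T$, with $U$ unitary and $S\ge0$ diagonal. Moreover, Lebesgue measure induces on the eigenvalues $\mu_a$ of $ZZ^*$ a multiple of
\begin{equation}\label{takagi}
\prod_{a<a'}|\mu_a-\mu_{a'}|\ \prod_a\mathrm{d}\mu_a
\end{equation}
(see \cite[Chapter III]{Hua}).

\begin{Cor}\label{C:moment}
Let $G$ and $B$ have order $n-1$. Assume that $B$ has the singular values $|q|\sqrt T$ and $|q|$, the latter repeated $n-2$ times. If $Z$ has order $4$, then
\[
\EE\D(G+B)^8=\EE\big[\det(|q|^2T+ZZ^*)\det(|q|^2+ZZ^*)^{n-2}\big]=I_n(q)\,\Psi_n(|q|^2,T).
\]
\end{Cor}

\begin{proof}
We can suppose that $B$ is diagonal with entries $\beta_s\ge0$. Apply Proposition \ref{P:duality} with $K=4$ and all $B_a=B$. Then $\det\mathcal N=\prod_s\det(\beta_s^2+ZZ^*)^2$, so the polynomial $f$ is a unimodular constant times $\prod_s\det(\beta_s^2+ZZ^*)$. The constant is $1$ because $\EE f>0$. This proves the first equality.

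Use \eqref{takagi} and substitute $\lambda_a=\mu_a+|q|^2$. The middle term becomes $e^{4n|q|^2}\Psi_n(|q|^2,T)$ times its value at $q=0$, which is $\EE\D(G)^8$. By the Gram--Schmidt process, $(4n)^{n-1}\D(G)^2$ is a product of independent chi-square variables with $4,8,\dots,4(n-1)$ degrees of freedom. Hence
\[
\EE\D(G)^8=\prod_{s=1}^{n-1}\frac{2s(2s+1)(2s+2)(2s+3)}{(2n)^4}=I_n(0).\qedhere
\]
\end{proof}

\begin{Prop}\label{P:laplace}
Assume \eqref{position} and $|q_1|^2,|q_2|^2\le\theta<1$. For $m=1,2$, let $E_m,F_m$ be $n\times3$ matrices supported in the first $16$ rows, and let $C_m\in M_3(\HH)$. Assume that all their entries have modulus at most $1$. For $G$ of order $n$, set
\[
\mathcal R:=\frac1{I_n(q_1)I_n(q_2)}\ \EE\prod_{m=1}^2\D\begin{pmatrix}G-q_m&E_m\\F_m^*&C_m\end{pmatrix}^8.
\]
Then we have:
\begin{itemize}
\item[(i)] $\mathcal R\le C\,(d+n^{-1/2})^{-16}$ for $n$ large, where $C$ depends only on $\theta$.
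\item[(ii)] Let $q_1,q_2$ be fixed and let $n\to\infty$. Suppose that $C_m\to0$, $E_m^*E_m\to\Id$, $F_m^*F_m\to\Id$, and that the singular values of $F_m^*\bar q_mE_m$ tend to $|r_m|,|r_m|,0$. Then
\[
\limsup\mathcal R\le d^{-16}(1-|p|^2)^8\prod_m(1-|q_m|^2)^4 .
\]
\end{itemize}
\end{Prop}

\begin{proof}
Apply Proposition \ref{P:duality} with $K=8$, taking each of the two matrices four times. Set $s_m:=(1-|q_m|^2)^{1/2}$, $S:=s_1\Id_4\oplus s_2\Id_4$ and $\Lambda:=q_1\Id_4\oplus q_2\Id_4$, and write
\[
Z=\begin{pmatrix}Z_1&Y\\Y^T&Z_2\end{pmatrix},\qquad\mathcal Q:=\begin{pmatrix}Z&-\Lambda\\-\bar\Lambda&-\bar Z\end{pmatrix}.
\]
Each of the last $n-16$ coordinates of $\HH^n$ contributes a direct summand $\mathcal Q\oplus\mathcal Q^T$ to $\mathcal N$. Therefore
\begin{equation}\label{reduced}
\mathcal R\,I_n(q_1)I_n(q_2)\le\EE\big[\,|\det\mathcal Q|^{n-16}\,|\det\mathcal N_0(Z)|^{1/2}\big],
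\end{equation}
where $\mathcal N_0$ is the matrix of fixed size obtained by deleting those coordinates.

With $H$ as in Proposition \ref{P:limit1}, set $\Phi:=\frac12\tr H(\mathcal Q\mathcal Q^*)\in[0,\infty]$. Direct computations give
\begin{gather}
|\det\mathcal Q|\,e^{-\|Z\|_2^2}=e^{-4s_1^2-4s_2^2-\Phi},\label{action}\\
\|\mathcal Q\mathcal Q^*-\Id\|_2^2=2\Theta^2,\qquad\text{where}\quad\Theta^2:=\|ZZ^*-S^2\|_2^2+2d^2\|Y\|_2^2 .\label{Theta}
\end{gather}
Thus $\Phi\ge c\min\{1,\Theta^2\}$ and $\Phi=\frac12\Theta^2+O(\Theta^3)$ as $\Theta\to0$. Both functions are invariant under $Z\mapsto UZU^T$ for $U\in U(4)\times U(4)$. They vanish exactly on the orbit $\mathcal O$ of $S$ under this action, and $|\det\mathcal Q|=1$ on $\mathcal O$.

(i) We claim that, for some $t_0=t_0(\theta)>0$,
\begin{equation}\label{volume}
\operatorname{vol}\{\Theta\le t\}\le Ct^{36}\min\{1,t/d\}^{16}\qquad\text{for }0<t\le t_0 .
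\end{equation}
The derivative of $\re(ZZ^*)$ at $Z=S$ in a real symmetric direction $Z'$ is $SZ'+Z'S$, and $S\ge\sqrt{1-\theta}$. Hence the real symmetric matrices $\re(ZZ^*)$ and $\im Z$ are coordinates on a ball around $S$. The radius of the ball and a lower bound for the Jacobian depend only on $\theta$. In this ball, the condition $\Theta\le t$ confines the $36$ coordinates $\re(ZZ^*)$ to intervals of length $2t$, and the $16$ coordinates $\im Y$ to intervals of length $2t/d$.

If $t\le\delta d$ with $\delta=\delta(\theta)$ small, then $\{\Theta\le t\}$ is close to $\mathcal O$. It is therefore covered by boundedly many images of this ball under the group, and \eqref{volume} follows. If $t>\delta d$, then $\|S^2-s_1^2\Id\|_2\le Cd\le Ct$. On $\{\Theta\le t\}$, all eigenvalues of $ZZ^*$ are then within $Ct$ of $s_1^2$, and \eqref{takagi} bounds the volume by $Ct^{8+28}$. This proves \eqref{volume}.

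The normalizing constant of the density of $Z$ is a multiple of $n^{36}$, and $|\det\mathcal N_0|^{1/2}e^{-16\|Z\|_2^2}\le Ce^{-\|Z\|_2^2}$. By \eqref{action} and \eqref{volume}, the right-hand side of \eqref{reduced} is at most
\[
Cn^{36}e^{-4n(s_1^2+s_2^2)}\,n^{-18}(1+d\sqrt n)^{-16}=Cn^{10}e^{-4n(s_1^2+s_2^2)}(d+n^{-1/2})^{-16}.
\]
By Stirling's formula, $I_n(q_m)\ge cn^5e^{-4ns_m^2}$, and (i) follows.

(ii) Write $Z_m=s_m\Id+Z_m'$. The quadratic part of $\Phi$ at $S$ is
\[
2s_1^2\|\re Z_1'\|_2^2+2s_2^2\|\re Z_2'\|_2^2+a_+\|\re Y\|_2^2+a_-\|\im Y\|_2^2,\qquad a_\pm:=(s_1\pm s_2)^2+d^2 .
\]
It is nondegenerate transversally to $\mathcal O$, so Laplace's method applies. The measure $|\det\mathcal Q|^{n-16}e^{-n\|Z\|_2^2}\de Z$, once normalized, concentrates on $\mathcal O$.

In the resulting asymptotics of $\EE|\det\mathcal Q|^{n-16}$, the variable $Z_m$ contributes the same factor that Laplace's method gives for $\EE\det(|q_m|^2+Z_mZ_m^*)^{n-1}$. The different exponent is immaterial, as the determinants equal $1$ on $\mathcal O$. By Corollary \ref{C:moment}, this factor is asymptotic to $I_n(q_m)\Psi_n(|q_m|^2,1)\sim I_n(q_m)$. Each of the $16$ complex entries of $Y$ contributes
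\[
\frac{2n}{\pi}\cdot\frac{\pi}{n\sqrt{a_+a_-}}=\frac1{d\,(1-|p|^2)^{1/2}}\,,
\]
because $s_m^2+r_m^2=1-|p|^2$ implies $a_+a_-=4d^2(1-|p|^2)$. Therefore
\begin{equation}\label{mass}
\EE|\det\mathcal Q|^{n-16}\sim I_n(q_1)I_n(q_2)\,d^{-16}(1-|p|^2)^{-8}.
\end{equation}

It remains to evaluate $\det\mathcal N_0$ on $\mathcal O$. There $Y=0$ and $Z_m/s_m$ is unitary. Multiplying $\mathcal N_0$ by unitary matrices, we reduce to the case $Z=S$. For each $m$, take the Schur complement of the unitary involution $\left(\begin{smallmatrix}s_m&-q_m\\-\bar q_m&-s_m\end{smallmatrix}\right)$ of $\HH^{16}\oplus\HH^{16}$. We obtain
\[
|\det\mathcal N_0|^{1/2}=\prod_{m=1}^2\D\begin{pmatrix}s_mF_m^*F_m&C_m+F_m^*\bar q_mE_m\\C_m^*+E_m^*q_mF_m&-s_mE_m^*E_m\end{pmatrix}^4\qquad\text{on }\mathcal O .
\]
By hypothesis, this tends to
\[
\prod_m\big(s_m^2(s_m^2+r_m^2)^2\big)^4=(1-|p|^2)^{16}s_1^8s_2^8 .
\]
The polynomials $\det\mathcal N_0$ have bounded degree and bounded coefficients. Hence this limit can be combined with \eqref{mass} in \eqref{reduced}, and (ii) follows.
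\end{proof}

\begin{thebibliography}{99}

\bibitem{Adl} S.L. Adler, \emph{Quaternionic Quantum Mechanics and Quantum Fields}, Oxford University Press, 1995.

\bibitem{AW} J.-M. Aza\"{\i}s, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{BC} F. Benaych-Georges, F. Chapon, \emph{Random right eigenvalues of Gaussian quaternionic matrices}, Random Matrices Theory Appl. \textbf{1} (2012).

\bibitem{BN} G. Birkhoff, J. von Neumann, \emph{The logic of quantum mechanics}, Ann. of Math. \textbf{37} (1936), 823--843.

\bibitem{BCSS} L. Blum, F. Cucker, M. Shub, S. Smale, \emph{Complexity and Real Computation}, Springer, 1998.

\bibitem{CGK} F. Colombo, J. Gantner, D.P. Kimsey, \emph{Spectral Theory on the S-Spectrum for Quaternionic Operators}, Birkh\"auser, 2018.

\bibitem{CGSS} F. Colombo, G. Gentili, I. Sabadini, D.C. Struppa, \emph{Non commutative functional calculus: bounded operators}, arXiv:0708.3591.

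\bibitem{CMS} F. Colombo, F. Mantovani, P. Schlosser, \emph{Nonlocal Fourier laws for heat propagation via fractional powers of vector operators}, arXiv:2604.13214.

\bibitem{EKS} A. Edelman, E. Kostlan, M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem{Fyo} Y.V. Fyodorov, \emph{On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry}, Comm. Math. Phys. \textbf{363} (2018), 579--603.

\bibitem{GR} R. Ghiloni, V. Recupero, \emph{Quaternionic resolvent equation and series expansion of the $\Sres$-resolvent operator}, arXiv preprint, February 2024.

\bibitem{Gin} J. Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. \textbf{6} (1965), 440--449.

\bibitem{Hua} L.K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

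\bibitem{HS} L. Huang, W. So, \emph{On left eigenvalues of a quaternionic matrix}, Linear Algebra Appl. \textbf{323} (2001), 105--116.

\bibitem{LZ} D.-Z. Liu, L. Zhang, \emph{Phase transition of eigenvalues in deformed Ginibre ensembles}, arXiv preprint, 2022.

\bibitem{MP} E. Mac\'{\i}as-Virg\'os, M.J. Pereira-S\'aez, \emph{A topological approach to left eigenvalues of quaternionic matrices}, Linear Multilinear Algebra \textbf{62} (2014), 139--158.

\bibitem{MS} F. Mantovani, P. Schlosser, \emph{Spectral projectors of bisectorial Clifford operators and applications to the generalized gradient}, arXiv:2609.26382.

\bibitem{NK} S.M. Nishigaki, A. Kamenev, \emph{Replica treatment of non-Hermitian disordered Hamiltonians}, J. Phys. A \textbf{35} (2002), 4571--4590.

\bibitem{Seb} M. Sebek, \emph{Computing left eigenvalues of quaternion matrices}, preprint, 2026.

\bibitem{WA} M. Wilkinson, E.J. Austin, \emph{Densities of degeneracies and near-degeneracies}, Phys. Rev. A \textbf{47} (1993), 2601--2609.

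\bibitem{Woo} R.M.W. Wood, \emph{Quaternionic eigenvalues}, Bull. London Math. Soc. \textbf{17} (1985), 137--138.

\bibitem{Zha} F. Zhang, \emph{Quaternions and matrices of quaternions}, Linear Algebra Appl. \textbf{251} (1997), 21--57.

\end{thebibliography}

\end{document}
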